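# Hurwitz and Severi classes are rigid and extremal

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $g\ge 2$, $d\ge 2$ and $m\ge 1$, we show that the locus of genus-$g$ curves with $m$ marked fibers of a degree-$d$ map to $\mathbb P^1$ is rigid and extremal in the effective cone of $\overline{\mathcal M}_{g,md}$. We prove the same for every primitive double ramification locus, and for curves with $m$ marked divisors of a $g^r_d$ whenever the Brill–Noether number is non-negative. Ramified fibers may also be marked when $3\le d\le g+1$.

## Introduction

Marking fibers of a map $C\to\mathbb P^1$ produces subvarieties of $\overline{\mathcal M}_{g,n}$. In degree two the fibers are conjugate pairs and Weierstrass points. Blankers [Bla], extending work of Chen and Tarasca [CT], proved that the resulting classes are rigid and extremal in genus two. He raised the question of higher genus, and left open even the case of one conjugate pair in genus three.

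We study this question for curves of any genus $g\ge2$ and maps of any degree to projective spaces of any dimension. The loci involved are the closures of the following (see Definition 2.1):

- $\mathcal{DR}_g(a)$, the pointed curves with $\sum a_ip_i\sim 0$;
- $\mathcal H^d_{g,\ell,m}$, the curves with $\ell$ marked ramified fibers and $m$ marked unramified fibers of a simply branched cover of $\mathbb P^1$ of degree $d$;
- $\mathcal G^r_{g,d,m}$, the general curves with $m$ marked divisors of a $g^r_d$.

**Main Theorem.** *Let $g\ge 2$. Each of the following loci is the only effective cycle in its numerical class, and is therefore rigid and extremal.*

1. *$\overline{\mathcal{DR}}_g(a)$, for $n\ge3$ non-zero integers $a_1,\dots,a_n$ with sum $0$ and greatest common divisor $1$.*
2. *$\overline{\mathcal H}^d_{g,\ell,m}$, for $3\le d\le g+1$ and $\ell<2g+2d-2$, provided $m\ge1$ or $\ell\ge2$. The same holds for $d=2$ and $\ell\le 1\le m$.*
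3. *$\overline{\mathcal G}^r_{g,d,m}$, for $r,m\ge1$ and $\rho=g-(r+1)(g-d+r)\ge0$.*

*This remains true after adding any number of free marked points.*

Parts (2) and (3) together cover $\overline{\mathcal H}^d_{g,0,m}$ for all $d\ge2$ and $m\ge1$. For $r=2$ and $m=4$, the locus in (3) is birational to the Severi variety of plane curves, with their intersections with four fixed lines ordered. Part (1) gives infinitely many extremal rays of $\operatorname{Eff}^g(\overline{\mathcal M}_{g,n})$ for every $n\ge3$, all spanned by cycles meeting the interior. In this codimension the constructions of Mullane [Mul1, Mul2] require $n\ge 2g$, and the boundary cycles of Choi [Cho] require $n\ge2g-2$.

Apart from [Bla, CT], the closest results are the following. Chen and Coskun proved the genus-one analogue of (1), where the loci are divisors [CC1], and treated two hyperelliptic loci in genus three and four [CC2]. Farkas and Verra treated the divisor $\overline{\mathcal H}^g_{g,0,1}$ [FV]. Bastianelli, Kouvidakis, Lopez and Viviani studied the faces spanned by Brill–Noether loci in the symmetric product of a fixed curve [BKLV], which is the fiberwise counterpart of $m=1$ in (3).

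As in [CT, Bla, Mul1], we push effective decompositions forward along forgetful maps. Those papers begin from divisors. Our base case is (1), of codimension $g$, and needs a different argument. Positivity of the Hodge bundle shows that $\sum a_ip_i$ is torsion on every component detected by $\lambda_g\lambda_{g-1}$. An excess intersection calculation then rules out non-zero torsion. The model for this last comparison is the genus-one calculation of [CC1].

For incomplete linear series, linear equivalence does not force the marked divisors to be linearly dependent. We obtain the dependence by proving that the Picard sheaf on the Jacobian has the largest possible holonomy.

**Structure of the paper.** Section 1 collects the positivity results, the main one being Lemma 1.4. In §2 we prove the three parts of the Main Theorem as Theorems 2.3, 2.5 and 2.8. Section 3 describes the cases not covered.

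## 1. Preliminaries on $\overline{\mathcal M}_{g,n}$ and effective cycles

**Notation.** We work over $\mathbb C$ with $g\ge2$. Subvarieties are closed and irreducible, classes are stack fundamental classes, and $\equiv$ denotes numerical equivalence. The open sets of curves with rational tails and of compact type are $\mathcal M^{rt}_{g,n}\subset\mathcal M^{ct}_{g,n}$. We write $\delta_{0,S}$ for the divisor of curves with a rational tail carrying the markings $S$. The cotangent classes $\psi_i$ are nef, as are the classes $\omega_i$ obtained by pulling back $\psi$ from $\overline{\mathcal M}_{g,\{i\}}$. The letter $A$ denotes an ample class.

**Effective decompositions.** An *effective decomposition* of a subvariety $Z$ is a relation $Z\equiv\sum c_iY_i$ with $c_i>0$ and $Y_i$ subvarieties.

**Definition 1.1.** A subvariety $Z$ is *numerically rigid* if its only effective decomposition is $Z\equiv Z$.

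Such a $Z$ is rigid and extremal, for rational as well as numerical equivalence. The next lemma is a form of arguments in [CC2, CT].

**Lemma 1.2.** *Let $Z\subset\overline{\mathcal M}_{g,n}$ be a subvariety.*

1. *If $Z$ occurs in each of its effective decompositions, then it is numerically rigid.*
2. *Let $\pi$ be a forgetful map and $Z\equiv\sum c_iY_i$ an effective decomposition. Then $\dim\pi(Y_i)\le\dim\pi(Z)$, with equality for some $i$. If $\pi(Z)$ is numerically rigid, equality implies $\pi(Y_i)=\pi(Z)$.*
3. *If $Z$ is numerically rigid and meets $\mathcal M_{g,n}$, its preimage in $\overline{\mathcal M}_{g,n+1}$ is numerically rigid.*

*Proof.* (1) Suppose $Z\equiv cZ+Y$ with $Y\neq0$ effective and not containing $Z$. Taking degrees gives $c<1$. Then $Y/(1-c)$ is a decomposition in which $Z$ does not occur.

(2) For $A'$ ample on the target, $(\pi^*A')^jA^{\dim Y-j}\cdot Y$ is positive when $j\le\dim\pi(Y)$ and zero otherwise. This gives the first assertion. Put $e=\dim Z-\dim\pi(Z)$. Then $\pi_*(A^e\cdot Y_i)$ is a positive multiple of $\pi(Y_i)$ in the case of equality, and is zero otherwise. We thus obtain an effective decomposition of $\pi(Z)$.

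(3) The preimage is irreducible, and by (2) it occurs in each of its decompositions. ∎

By (3), we may ignore free marked points from now on.

**Hodge classes.** Let $\mathbb E$ be the Hodge bundle, and put $\Lambda=\lambda_g\lambda_{g-1}$. We use three standard facts.

- The bundle $\mathbb E$ is nef. Hence products of $\lambda$-classes and nef divisors are non-negative on effective cycles [Laz, §8.3].
- The class $\lambda_g$ kills cycles supported outside $\mathcal M^{ct}_{g,n}$, and $\Lambda$ kills cycles supported outside $\mathcal M^{rt}_{g,n}$ [Fab]. They can therefore be paired with classes defined only on these open sets.
- On a subvariety meeting $\mathcal M^{ct}_{g,n}$, the degree of a polynomial in the $\lambda_i$ and $A$ is the integral, over the compact type part, of the corresponding form. Here $\lambda_i$ is represented by the Chern form $c_i$ of the Hodge metric, and $A$ by a Fubini–Study form $\eta_A$ [Kol, §5].

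At a smooth point of such a subvariety, let $E$ be the fiber of $\mathbb E$, with orthonormal basis $e_1,\dots,e_g$. Let $\mu:\operatorname{Sym}^2E\to T^*$ be the codifferential of the period map. Up to transposition, the curvature matrix has entries $\sum_k\mu(e_ie_k)\wedge\overline{\mu(e_je_k)}$. Expanding its principal minors by Wick's formula gives
$$
c_j=\frac1{j!}\int_E\eta_e^{\,j}\,d\gamma(e),\qquad \eta_e=\frac{\sqrt{-1}}{2\pi}\sum_i\mu(ee_i)\wedge\overline{\mu(ee_i)},\tag{1.1}
$$
where $d\gamma$ is the standard Gaussian measure. The form $\eta_e$ is semipositive, and its kernel is the annihilator of $\mu(eE)$.

Call a projective variety $Y$ over $\overline{\mathcal M}_g$ *visible* if $\dim Y\ge 2g-1$ and $\Lambda A^{\dim Y-2g+1}\cdot Y>0$. If $Y$ is not visible, then $\Lambda$ times any product of divisors has degree zero on $Y$. Indeed, each divisor is a difference of ample divisors dominated by a multiple of $A$.

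**Lemma 1.3.** *If the image of $Y$ in $\overline{\mathcal M}_g$ contains the hyperelliptic locus, then $Y$ is visible.*

*Proof.* On the hyperelliptic locus, $\mu$ is multiplication of binary forms of degree $g-1$. For coprime $e,e'$ we have $\mu(eE)+\mu(e'E)=T^*$, so $c_gc_{g-1}>0$ by (1.1).

In general, choose $Y_0\subset Y$ generically finite over the closure of the hyperelliptic locus. Cutting with hypersurfaces through $Y_0$ represents $A^{\dim Y-2g+1}\cdot Y$ by an effective cycle containing $Y_0$. ∎

**Abel–Jacobi sections.** Let $\mathcal J\to\mathcal M^{ct}_{g,n}$ be the universal Jacobian. Let $\Theta$ be the symmetric rational divisor class of its principal polarization, trivial along the zero section. Then $[k]^*\Theta=k^2\Theta$, and the zero section has class $\Theta^g/g!$ [DM].

For $a\in\mathbb Z^n$ with sum zero, the divisor $\sum a_ip_i$ defines a section $\alpha_a$ of $\mathcal J$. Put $\theta_a=\alpha_a^*\Theta$. For $a=(1,-1,0,\dots,0)$ we write $\theta_{12}$. On $\mathcal M^{rt}_{g,n}$ we have [Hai]
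$$
\theta_{12}=\tfrac12(\omega_1+\omega_2)+\sum_{S\supset\{1,2\}}\delta_{0,S}.\tag{1.2}
$$

The class $\Theta$ is represented by the *Betti form* $\eta_\Theta$. This form is real analytic and semipositive, and $[k]^*\eta_\Theta=k^2\eta_\Theta$. Its pullback along a section vanishes exactly when the section is locally constant in the flat bundle of real tori $H_1(\mathbb R)/H_1(\mathbb Z)$ [DGH, §2].

**Lemma 1.4.** *Let $Z$ be a subvariety meeting $\mathcal M_{g,n}$ on which $\alpha_a$ vanishes. Then $\alpha_a$ is torsion on every visible component of an effective decomposition of $Z$.*

*Proof.* We may assume $\dim Z\ge 2g-1$. Put $j=\dim Z-g-1$. Let $Y$ be any component meeting $\mathcal M^{ct}_{g,n}$. Replace it by a smooth projective generically finite cover, and let $U\subset Y$ be the compact type part. We first show that
$$
\lambda_g\theta_aA^j\cdot Y\ \ge\ \int_U\alpha_a^*\eta_\Theta\wedge c_g\wedge\eta_A^j\ \ge\ 0.\tag{1.3}
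$$

Choose $M>0$ and a divisor $H$ on $Y$ such that $M\Theta+H$ defines an embedding $\phi$ of $\mathcal J_U$ in projective space. The map $\phi_k=\phi\circ[k]\circ\alpha_a$ pulls a hyperplane back to a divisor of class $Mk^2\theta_a+H$ on $U$. Integrate $c_g\wedge\eta_A^j$ over these divisors and average over all hyperplanes. For a compactly supported smooth function $0\le\chi\le1$ on $U$, Crofton's formula gives
$$
\lambda_g(Mk^2\theta_a+H)A^j\cdot Y\ \ge\ \int_U\chi\,\phi_k^*\eta_{FS}\wedge c_g\wedge\eta_A^j .
$$

Write $\phi^*\eta_{FS}=M\eta_\Theta+\eta_H+dd^cf$, with $\eta_H$ pulled back from $U$ and $f$ smooth on $\mathcal J_U$. Since $\mathcal J_U\to U$ is proper, the functions $f\circ[k]\circ\alpha_a$ are locally bounded, uniformly in $k$. Hence $\phi_k^*\eta_{FS}/(Mk^2)$ converges weakly to $\alpha_a^*\eta_\Theta$. Letting $k\to\infty$ and then $\chi\to1$ proves (1.3).

The class $\lambda_g\theta_aA^j$ vanishes on $Z$ and on all components missing $\mathcal M^{ct}_{g,n}$. So the integrand in (1.3) vanishes on every remaining component.

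Now suppose $Y$ is visible. On a non-empty open set, $c_gc_{g-1}\ne0$ and $\eta_A$ is positive definite. At a point of this set, (1.1) shows that for general $e,e'\in E$,
$$
\dim\mu(eE)=g,\qquad \dim\big(\mu(eE)+\mu(e'E)\big)\ge2g-1 .
$$
It follows that $\mu(eE)\cap\mu(e'E)=\mathbb C\mu(ee')$.

Write $\alpha_a^*\eta_\Theta=\sqrt{-1}\sum\varphi_t\wedge\bar\varphi_t$. By (1.1), the vanishing of the integrand gives $\varphi_t\in\mu(eE)$ for general $e$. So for general $e,e',e''$,
$$
\varphi_t\in\mathbb C\mu(ee')\cap\mathbb C\mu(ee'')=0 .
$$
By analyticity $\alpha_a^*\eta_\Theta=0$ on $U$.

Thus $\alpha_a$ is represented by a vector $v\in H_1(\mathbb R)$ which is invariant under monodromy modulo $H_1(\mathbb Z)$. Such a $v$ is the sum of a rational vector and an invariant vector. By the theorem of the fixed part, a non-zero invariant vector would give $e_0\neq 0$ with $\mu(e_0E)=0$. This contradicts $\dim\mu(eE)=g$. So $v$ is rational. ∎

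## 2. Main theorem

**Definition 2.1.**

1. For $a$ as in the Main Theorem, $W_k(a)\subset\overline{\mathcal M}_{g,n}$ is the closure of the locus in $\mathcal M_{g,n}$ where $\alpha_a$ has order exactly $k$. We put $\overline{\mathcal{DR}}_g(a)=W_1(a)$.
2. The locus $\overline{\mathcal H}^d_{g,\ell,m}\subset\overline{\mathcal M}_{g,\ell(d-1)+md}$ is the closure of the set of smooth curves whose markings form $\ell$ ramified and $m$ unramified fibers of a simply branched cover of $\mathbb P^1$ of degree $d$. The ramification point is listed first in each ramified fiber.
3. For $\rho\ge0$, the locus $\overline{\mathcal G}^r_{g,d,m}\subset\overline{\mathcal M}_{g,md}$ is the closure of the set of general curves whose markings form $m$ general divisors of a general $g^r_d$.

### Double ramification loci

We use a classical observation on covers of $\mathbb P^1$. If the transpositions at the simple branch points generate the symmetric group, then every permutation of those branch points is realized by a loop in the Hurwitz space. Indeed, two equal or non-commuting transpositions can be made adjacent by braid moves. The cube of the half twist then fixes the monodromy data and exchanges the two branch points. These exchanges generate all permutations.

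**Lemma 2.2.** *For any non-zero $b\in\mathbb Z^s$ with sum zero, $\alpha_b$ is transverse to all torsion sections over $\mathcal M_{g,s}$. For $a$ as in the Main Theorem, each $W_k(a)$ is non-empty and irreducible of codimension $g$.*

*Proof.* If $k\sum b_ip_i=\operatorname{div}f$, the codifferential of $\alpha_b$ normal to the torsion section is a non-zero multiple of
$$
H^0(K)\to H^0\Big(2K+\sum p_i\Big),\qquad \omega\mapsto\omega\,df/f .
$$
This map is injective, which proves transversality.

Each component of $W_k(a)$ therefore has dimension $2g-3+n$. By Riemann–Hurwitz and a dimension count, at its general point the function $f$ with divisor $k\sum a_ip_i$ is simply branched over $\mathbb C^*$. The transpositions in the monodromy group partition the sheets into blocks, and the monodromy at $0$ permutes these blocks cyclically. If there are $j$ blocks, then $f$ is a $j$-th power. Since $a$ is primitive and the order is exactly $k$, we have $j=1$. So the monodromy is the full symmetric group.

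Wajnryb [Waj] proved that covers of $\mathbb P^1$ of fixed degree and genus, with full symmetric monodromy, two fibers of prescribed types, and otherwise simple branching, form a connected family. If one of our two fibers is itself simply ramified, the observation above lets us single out its branch point. It follows that the group $\mathfrak S$ of permutations sending $a$ to $\pm a$ acts transitively on the components of $W_k(a)$. It remains to find a component fixed by $\mathfrak S$.

Put $d=\sum_{a_i>0}a_i\ge2$, $\sigma=(1\,2\cdots kd)$ and $\tau=(1\,2)$. Consider a cover $C\to \mathbb P^1$ with monodromy $(\sigma,\tau,\dots,\tau,\sigma^{-1})$, where $\tau$ occurs $2g$ times. Its totally ramified points $x,y$ have difference of order exactly $kd$. A braid exchanges $\sigma$ and $\sigma^{-1}$, and conjugation by $i\mapsto3-i$ restores the original tuple. So $(C,x,y)$ deforms to $(C,y,x)$ through such covers.

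In the $n$-th fiber power of the universal curve, place all markings of positive weight at $x$ and all others at $y$. By transversality, the locus where $\alpha_a$ has order $k$ is smooth at such points and is not contained in a diagonal. The unique component through these points is fixed by $\mathfrak S$. ∎

The following theorem is the base case for the rest of the paper.

**Theorem 2.3.** *For $a$ as in the Main Theorem, $\overline{\mathcal{DR}}_g(a)$ is numerically rigid.*

*Proof.* Write $W_k=W_k(a)$. On $\mathcal M^{rt}_{g,n}$, let $R_a=\theta_a^g/g!$ be the pullback of the zero section.

On a boundary stratum of $\mathcal M^{rt}_{g,n}$, the section $\alpha_a$ equals $\alpha_b$, where $b$ is obtained by adding the weights on each rational tail. Let $B$ be the union of the strata with $b=0$. Outside $B$, the torsion loci meet every stratum in codimension $g$ by Lemma 2.2. They are locally defined by $g$ equations, so they have no boundary components there. Since $\mathcal J[k]$ has $k^{2g}$ times the class of the zero section, Möbius inversion gives
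$$
[W_k]=n_kR_a\quad(k\ge2),\qquad [W_1]=R_a-F\tag{2.1}
$$
on $\mathcal M^{rt}_{g,n}$. Here $n_k>0$ is the number of points of order $k$ on a Jacobian, and $F$ is a class supported on $B$.

The same argument applies to the vector $(1,-1)$. Its locus of order two consists of hyperelliptic curves with two marked Weierstrass points. Lemma 1.3 therefore gives
$$
c:=\Lambda\cdot R_{(1,-1)}>0 .
$$

We test against the two classes
$$
\beta=\Lambda\,\psi_1^{n-3}\theta_{12},\qquad \gamma=\Lambda\,\psi_1^{n-2}.
$$

*Step 1: $\beta$ vanishes on all cycles supported on $B$.* Let $\delta=\delta_{0,\{1,\dots,n\}}$. Since no $a_i$ is zero, $B$ lies in the union of $\delta$ and the divisors $\delta_{0,S}$ with $1\in S$ and $|S|\le n-2$. On $\delta$ we have $\theta_{12}=0$. On each of the other divisors, $\psi_1$ is pulled back from $\overline{\mathcal M}_{0,|S|+1}$, which has dimension at most $n-4$.

*Step 2: $\beta\cdot R_a>0$.* Expand $\theta_{12}$ by (1.2). Every term contributes non-negatively, because $R_a=[W_2]/n_2$ and $W_2$ is not contained in the boundary. Consider $S=\{1,\dots,n-1\}$. On $\delta_{0,S}\cong\mathcal M^{rt}_{g,2}\times\overline{\mathcal M}_{0,n}$, the class $R_a$ restricts to $a_n^{2g}R_{(1,-1)}$, and $\psi_1^{n-3}$ is the point class of the second factor. This term contributes $a_n^{2g}c>0$.

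*Step 3: $\gamma\cdot F=c$.* We have $\delta\cong\mathcal M_{g,1}\times\overline{\mathcal M}_{0,n+1}$. Near an interior point of $\delta$, write $p_i=x+tz_i$ in a local coordinate, where $t$ is an equation of $\delta$. For a holomorphic differential $\omega$,
$$
\sum a_i\int_x^{p_i}\omega=t\Big(\sum a_iz_i\Big)\omega(x)+O(t^2).
$$
Let $O\subset\mathcal M_{0,n+1}$ be the dense open set where $\sum a_iz_i\neq0$. The canonical series has no base points, so near $\mathcal M_{g,1}\times O$ the zero scheme of $\alpha_a$ is the Cartier divisor $\delta$. There the excess intersection formula identifies $F$ with
$$
\{c(\mathbb E^\vee)/(1+\delta)\}_{g-1}\cap[\delta].
$$

The class $\psi_1^{n-2}$ kills all cycles on the rest of $B$, and it is the point class on $\overline{\mathcal M}_{0,n+1}$. Therefore
$$
\gamma\cdot F=\int_{\overline{\mathcal M}_{g,1}}\Lambda\,\{c(\mathbb E^\vee)/(1-\psi)\}_{g-1}.
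$$
The right side does not depend on $a$. For the vector $(1,-1)$, the zero scheme is exactly $\delta$, so the same integral equals $c$.

*Conclusion.* Suppose $W_1\equiv\sum c_iY_i$ with no $Y_i$ equal to $W_1$. By Lemma 1.4, each visible $Y_i$ either equals some $W_{k_i}$ with $k_i\ge2$ or lies in the closure of $B$. Let $s=\sum c_in_{k_i}$, summed over the components of the first kind.

Pairing with $\beta$ and using (2.1) and Step 1 gives $\beta\cdot R_a=s\,\beta\cdot R_a$. So $s=1$ by Step 2. Since $\gamma$ is non-negative on every component, Step 3 gives
$$
\gamma\cdot R_a-c=\gamma\cdot W_1\ \ge\ s\,\gamma\cdot R_a=\gamma\cdot R_a .
$$
This contradicts $c>0$. Lemma 1.2(1) finishes the proof. ∎

### Hurwitz loci

Let $2\le d\le g+1$ and put $h=2g+2d-5$. The space $\mathcal W^1_d$ of pairs $(C,L)$ with $\deg L=d$ and $h^0(L)\ge2$ is irreducible of dimension $h$. At its general point $h^0(L)=2$, and $|L|$ defines a simply branched cover [ACG, Ch. XXI]. In particular, one fiber of a general cover determines its pencil. Hence for $\ell+m\ge1$ the locus $\overline{\mathcal H}^d_{g,\ell,m}$ has dimension $h+m$ and codimension $g+(\ell+m-2)(d-1)$.

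**Lemma 2.4.** *If $\ell<2g+2d-2$, then $\overline{\mathcal H}^d_{g,\ell,m}$ is irreducible.*

*Proof.* The Hurwitz space with ordered branch points is connected, by the Clebsch–Hurwitz theorem and the observation preceding Lemma 2.2. The unramified fibers move independently, each with monodromy $S_d$. It remains to show, for $d\ge4$, that the monodromy group $\Gamma\subset(S_{d-2})^\ell$ on the ramified fibers is the whole product.

Fix a marked branch point and an unmarked one. Choose a cover in which they are adjacent and carry disjoint transpositions. Their full twist gives an element of $\Gamma$ which is a transposition in the corresponding factor and is trivial in the others.

If only that branch point is labeled, the monodromy on its fiber is $S_{d-2}$, by Lemma 2.2. Ordering the other branch points is a Galois cover. So the projection of $\Gamma$ to this factor is normal in $S_{d-2}$. It contains a transposition and is therefore all of $S_{d-2}$. Conjugating the element found above shows that $\Gamma$ contains the factor. ∎

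**Theorem 2.5.** *The loci $\overline{\mathcal H}^d_{g,\ell,m}$ in part (2) of the Main Theorem are numerically rigid.*

*Proof.* Write $Z$ for the locus and fix an effective decomposition. We show that $Z$ occurs in it.

*At least two fibers.* We induct on $s=\ell+m$. For $s=2$, the locus is a primitive double ramification locus, so Theorem 2.3 applies.

Let $s\ge3$. Call the marked fibers $D_1,\dots,D_s$, and let $\pi$ forget $D_s$. By induction and Lemma 1.2, some component $Y$ has $\pi(Y)=\pi(Z)$. If $D_s$ is unramified, fix a marking $p$ of $D_s$, and choose $Y$ with
$$
(\pi^*A)^{\dim Z-1}\omega_p\cdot Y>0 .
$$
This is possible because the same number is positive for $Z$. Then again $\pi(Y)=\pi(Z)$, and in addition $p$ moves on $C$ along a general fiber of $\pi|_Y$.

For $i<s$, the varieties $Y$ and $Z$ have the same image under the map remembering only $D_i$. The image of $Z$ under the map remembering $(D_i,D_s)$ has relative dimension $0$ over this image if $D_s$ is ramified, and $1$ otherwise. So the corresponding image of $Y$ has at least the same dimension. By Theorem 2.3 and Lemma 1.2, the two images are equal.

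At a general point of $Y$, the markings are therefore distinct points of a smooth curve, and $D_s\sim D_1$. Since $|D_1|$ is a pencil, $D_s$ is a fiber of the same cover. Hence $Y=Z$.

*One unramified fiber.* For $d=g+1$ the locus is the whole space, so assume $d\le g$. As in [FV, BKLV], we use the Abel–Jacobi contraction. Let $P\to\overline M_g$ be a projective compactification of the universal Picard variety of degree $d$. Let $H$ be ample on $P$, and let $u:\mathcal M^{rt}_{g,d}\to P$ be the natural map.

Put $v=\dim Z-2g+1=2d-3$. Since $\Lambda$ kills cycles over the boundary of $\overline M_g$, the degrees of $\Lambda H^v$ and $\Lambda H^{v-1}\omega_1$ on a subvariety depend only on its numerical class. They can be computed on the closure of the graph of $u$, so they are non-negative.

The map $u$ sends $Z$ to $\mathcal W^1_d$ with one-dimensional general fibers. Hence $\Lambda H^v\cdot Z=0$, while $\Lambda H^{v-1}\omega_1\cdot Z>0$ by Lemma 1.3. Some component $Y$ has the same two properties. Let $\bar Y\subset P$ be the closure of its image.

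Suppose $\dim\bar Y=\dim Y$. Then $\Lambda H^v\cdot\bar Y=0$. Every prime divisor of $\bar Y$ lies in a hypersurface section, so $\Lambda H^{v-1}$ vanishes on all of them. This contradicts its positivity on $u_*(\omega_1\cdot Y)$.

So $\dim\bar Y=\dim Y-1=h$, and $p_1$ moves along the general fiber. Then $\sum p_i$ moves in its linear system, and $\bar Y$ is the closure of $\mathcal W^1_d$. It follows that $Y=Z$. ∎

### Linear series of arbitrary rank

Assume $\rho\ge0$. On a general curve, $G^r_d$ is smooth of dimension $\rho$, and is irreducible if $\rho>0$ [ACGH, Ch. V]. If $\rho=0$, monodromy acts transitively on its points [EH3]. A general series has no base points. It is simply branched for $r=1$ and birational for $r\ge2$ [EH1]. In both cases its general divisor has monodromy $S_d$. Hence $\overline{\mathcal G}^r_{g,d,m}$ is irreducible.

From now on $C$ is very general and $J=\operatorname{Pic}^d(C)$. In particular $\operatorname{NS}(J)=\mathbb Z\Theta$. We need one lemma for special series and one for incomplete series.

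**Lemma 2.6.** *Let $r>d-g$, and let $\epsilon\in\operatorname{Pic}^0(C)$ be torsion. If $W$ and $W+\epsilon$ are both components of $W^r_d(C)$, then $\epsilon=0$.*

*Proof.* Regard $C$ as the geometric generic fiber of a smoothing of a rational curve with $g$ elliptic tails $(E_i,q_i)$. A line bundle $L$ of degree $d$ has aspects $L_i$ on the tails. Put
$$
\operatorname{sp}(L)=(L_i(-dq_i))_i\in\prod\operatorname{Pic}^0(E_i).
$$
This map is compatible with the specialization homomorphism on $\operatorname{Pic}^0$, which is bijective on torsion.

For a limit $g^r_d$, the adjusted Brill–Noether numbers of the components are non-negative and have sum at most $\rho$ [EH2, §4]. On $E_i$ the number is zero only for the vanishing sequence $(d-r-1,\dots,d-2,d)$, which forces $L_i=\mathcal O(dq_i)$. So for $L\in W^r_d$, at most $\rho<g$ coordinates of $\operatorname{sp}(L)$ are non-zero.

If $\rho=0$, then $\epsilon$ specializes to zero and is therefore zero. If $\rho>0$, then $\epsilon$ stabilizes the irreducible variety $W^r_d$. Suppose it has order $k>1$. Monodromy is transitive on points of order $k$, so the entire $k$-torsion subgroup stabilizes $W^r_d$. Translating by this subgroup produces $L\in W^r_d$ with all $g$ coordinates non-zero, a contradiction. ∎

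Now let $d\ge g+2$ and $N=d-g+1\ge3$. Let $\mathcal L$ be the Poincaré bundle on $C\times J$, trivial on $\{p\}\times J$. The *Picard sheaf* $V=\operatorname{pr}_{J*}\mathcal L$ is reflexive of rank $N$, with $c_1(V)\equiv-\Theta$.

The locus $\Sigma\subset J$ of special line bundles is empty or has codimension $N+1\ge4$. Over $J\setminus\Sigma$, the sheaf $V$ is locally free and the symmetric product $C_d$ is its bundle of lines $\mathbb P(V)$. The class of $\mathcal O(1)$ is $x=\{D:p\in D\}$ [ACGH, Ch. VII].

We use the following theorem of Balaji and Kollár [BK, Theorem 20]. A stable reflexive sheaf $V$, locally free at $b$, has a reductive *holonomy group* $G\subset GL(V_b)$ with three properties.

- Direct summands of the reflexive hull of $V^{\otimes i}\otimes (V^\vee)^{\otimes j}$ correspond to $G$-invariant subspaces of its fiber at $b$.
- The structure group of $V$ reduces to $G$ on the locally free locus.
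- On a very general complete intersection curve of high multidegree through $b$, the bundle $V$ is stable and its Narasimhan–Seshadri representation is Zariski dense in $G$.

**Lemma 2.7.** *The sheaf $V$ is stable, and its holonomy group surjects onto $PGL(V_b)$.*

For $d\ge2g-1$, stability is a theorem of Kempf and of Ein and Lazarsfeld; see [EL]. The last step below is Larsen's alternative [Kat].

*Proof.* *Stability.* Evaluation at any $d+1$ distinct points $y\in C$ embeds $V$ in $\bigoplus\mathcal L_y$. The bundles $\mathcal L_y\in\operatorname{Pic}^0(J)$, for $y\in C$, are pairwise non-isomorphic. A stable reflexive subsheaf of $V$ of non-negative slope would be isomorphic to one of the summands. Using two disjoint sets of points shows that this is impossible.

So every non-zero subsheaf has $c_1\equiv-k\Theta$ with $k\ge1$. If its rank is less than $N$, its slope is less than that of $V$.

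*Endomorphisms of $V\otimes V$.* Choose an origin $L_0\in J$. The complex $K=R\operatorname{pr}_{J*}\mathcal L$ is the Fourier–Mukai transform of $L_0$, viewed as a sheaf on an Abel–Jacobi curve in the dual abelian variety $\hat J$. The transform is an equivalence taking convolution to tensor product [Muk]. Hence
$$
\operatorname{End}(K\otimes^LK)=\operatorname{End}\big(R\sigma_*\,q_*(L_0\boxtimes L_0)\big),
$$
where $q:C^2\to C_2$ is the quotient and $\sigma:C_2\to\hat J$ is the sum map.

We have $q_*(L_0\boxtimes L_0)=M\oplus M(-\zeta)$, where $M$ is a line bundle and $2\zeta$ is the class of the diagonal. The diagonal is reduced and irreducible with negative self-intersection, so neither $\zeta$ nor $-\zeta$ is effective. Thus this direct sum has a two-dimensional endomorphism algebra.

For $g\ge3$, the map $\sigma$ is an embedding. For $g=2$, it contracts a $(-1)$-curve on which the summands have positive degrees $d$ and $d-3$. They are then relatively generated and have no higher direct images. In both cases applying $R\sigma_*$ preserves the endomorphism algebra. So $\dim\operatorname{End}(K\otimes^LK)=2$.

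The complex $R\mathcal End(K\otimes^LK)$ is represented by vector bundles in degrees $-2,\dots,2$. Since $\Sigma$ has codimension at least $4$, its cohomology with supports in $\Sigma$ vanishes in degrees at most $1$. Restricting to $J\setminus\Sigma$ gives
$$
\dim\operatorname{End}\big((V\otimes V)^{\vee\vee}\big)=2 .
$$

*Holonomy.* It follows that $\operatorname{Sym}^2V_b$ and $\bigwedge^2V_b$ are irreducible, non-isomorphic representations of $G$. So
$$
\dim\operatorname{End}_G(V_b\otimes V_b^\vee)=\dim\operatorname{End}_G(V_b\otimes V_b)=2,
$$
and $\mathfrak{sl}(V_b)$ is irreducible. The Lie algebra of the image of $G$ in $PGL(V_b)$ is a subrepresentation. Hence this image is finite or is the whole group.

If it were finite, $\mathcal End(V)$ would come from a finite representation of $\pi_1(J\setminus\Sigma)=\pi_1(J)$. This group is abelian, so $\mathcal End(V)$ would be a sum of line bundles there. This contradicts the irreducibility of $\mathfrak{sl}(V_b)$. ∎

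**Theorem 2.8.** *For $r,m\ge1$ and $\rho\ge0$, the locus $Z=\overline{\mathcal G}^r_{g,d,m}$ is numerically rigid.*

*Proof.* Fix a decomposition $Z\equiv\sum c_iY_i$, and choose $C$ very general with respect to it. Restrict the cycles to the fiber over $C$ and push them forward to $(C_d)^m$. Call the resulting effective cycles $Z_C$ and $Y_{i,C}$.

Let $x_j$ be the class $x$ on the $j$-th factor. Pull back $\Theta$ by the map $(D_1,\dots,D_m)\mapsto\mathcal O(D_1)$. On the fiber, these classes are numerically combinations of the $\omega_i$ and $\delta_{0,S}$. Hence $Z_C$ and $\sum c_iY_{i,C}$ have the same degree against every polynomial in $\Theta,x_1,\dots,x_m$.

If $Y_{i,C}\ne0$, then $Y_i$ dominates $\overline{\mathcal M}_g$ and is visible. By Lemma 1.4, on each component of $Y_{i,C}$ we have
$$
D_j\sim D_1+\epsilon_j
$$
for fixed torsion classes $\epsilon_j$, with $\epsilon_1=0$.

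It suffices to find a component $Y'$ of some $Y_{i,C}$ which is also a component of $Z_C$. Its general point has distinct markings and $C$ is very general, so this forces $Y_i=Z$.

We will use the following consequence of Theorem 2.3.

> $(*)$ If $d\ge g+r$ and the image of $Y'$ under $(D_1,D_j)$ has dimension $2d-g$, then $\epsilon_j=0$.

Indeed, the corresponding image of $Z$ is $\overline{\mathcal{DR}}_g(1^d,(-1)^d)$, of dimension $(3g-3)+(2d-g)$. By Lemma 1.2, $Y_i$ has the same image.

*Case 1: $r\ge d-g$.* The cycle $Z_C$ lies over $W^r_d$, with general fiber $(\mathbb P^r)^m$. Choose $Y'$ with
$$
\Theta^\rho x_1^r\cdots x_m^r\cdot Y'>0 .
$$
Since $\Theta^{\rho+1}\cdot Z_C=0$, the image $W\subset J$ of $Y'$ has dimension exactly $\rho$.

The fiber over a general $L\in W$ lies in $\prod_j|L+\epsilon_j|$, and $x_1^r\cdots x_m^r$ is positive on it. Hence each $W+\epsilon_j$ lies in $W^r_d$ and is a component of it. For general $L$ each factor then has dimension exactly $r$, so the fiber is the whole product.

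All $\epsilon_j$ vanish, by Lemma 2.6 if $r>d-g$ and by $(*)$ if $r=d-g$. So $Y'$ is a component of $Z_C$.

*Case 2: $r<d-g$.* If $m\le r+1$, then $Z=\overline{\mathcal G}^{\,d-g}_{g,d,m}$ and Case 1 applies. Assume $m\ge r+2$. Over $J\setminus\Sigma$, the support of $Z_C$ consists of the $m$-tuples in $\mathbb P(V)$ spanning at most an $r$-plane. Its fibers have dimension
$$
k=(r+1)(N-1)+(m-r-1)r .
$$

*Invariance under monodromy.* Only finitely many torsion classes $\epsilon$ occur in the decomposition. Write $V_\epsilon$ for the corresponding translates of $V$. Choose a general point $b\in J$. Let $T$ be a very general complete intersection curve through $b$, cut out by high multiples of $\Theta$. It avoids the relevant translates of $\Sigma$ and meets all the cycles properly.

By Lemma 2.7, each $\mathbb P(V_\epsilon|_T)$ is a flat bundle with unitary monodromy that is Zariski dense in $PGL_N$. Put $\xi_j=x_j-\Theta/N$. On the fiber product of the bundles $\mathbb P(V_{\epsilon_j}|_T)$, this is $1/N$ times the relative anticanonical class of the $j$-th factor. It is therefore represented by the form which, in flat trivializations, is the Fubini–Study form of that factor.

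The sum $\xi=\sum\xi_j$ is represented by a semipositive form whose kernel is the horizontal direction. So $\xi^{k+1}$ is non-negative on subvarieties of dimension $k+1$. It vanishes exactly on those which are unions of horizontal leaves.

Linear dependence is preserved by parallel transport, so $\Theta^{g-1}\xi^{k+1}\cdot Z_C=0$. It follows that every component of every $Y_{i,C}$ restricts over $T$ to a union of leaves. In particular, its fiber over $b$ is invariant under monodromy.

Now choose $Y'$ with
$$
\Theta^g\prod_{j\le r+1}x_j^{N-1}\prod_{j>r+1}x_j^r\cdot Y'>0.\tag{2.2}
$$

*Vanishing of the $\epsilon_j$.* Fix $j\ge2$, and let $Q$ be the image of $Y'$ under $(D_1,D_j)$. Put $P=\mathbb P(V_b)$ and $P'=\mathbb P(V_{b+\epsilon_j})$. By $(*)$, it suffices to prove $Q_b=P\times P'$.

Suppose otherwise. The Zariski closure of the joint monodromy group surjects onto both simple groups $\operatorname{Aut}P$ and $\operatorname{Aut}P'$, and it preserves $Q_b$. By Goursat's lemma it is the graph of an isomorphism. This identifies $P'$ equivariantly with $P$ or with its dual. Accordingly $Q_b$ is the diagonal or the incidence divisor.

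The diagonal is excluded by (2.2), because $x_1^{N-1}x_j$ vanishes on it. In the remaining case $Q$ is a relative divisor of bidegree $(1,1)$. Since $\operatorname{NS}(J)=\mathbb Z\Theta$, its class is
$$
x_1+x_j-t\Theta=\xi_1+\xi_j+\big(\tfrac2N-t\big)\Theta
$$
for some integer $t$. Over $T$ it is a union of leaves, so $(\xi_1+\xi_j)^{2N-2}$ vanishes on it. Also $(\xi_1+\xi_j)^{2N-1}=0$ over $T$. Hence $t=2/N$, which is impossible for $N\ge3$.

*Linear dependence.* All $\epsilon_j$ are now zero. Let $X$ be a component of the fiber $Y'_b\subset P^m$ on which the monomial in the $x_j$ from (2.2) is positive. It is invariant under the diagonal action of the connected group $\operatorname{Aut}P$, and it surjects onto the first $r+1$ factors.

For $j>r+1$, consider the image of $X$ under $(D_1,\dots,D_{r+1},D_j)$. Its dimension is at least $(r+1)(N-1)+r$ by (2.2), and at most this number by Lemma 1.2(2). So over general $D_1,\dots,D_{r+1}$, the possible $D_j$ form an $r$-dimensional set invariant under the stabilizer of these points. That stabilizer is transitive on the complement of their span, and $r<N-1$. Hence $D_j$ lies in the span.

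Thus $X$ is contained in the fiber of $Z_C$, and equals it by dimension. As $b$ is general, $Y'$ is the support of $Z_C$. ∎

Theorems 2.3, 2.5 and 2.8, together with Lemma 1.2(3), prove the Main Theorem.

## 3. Other markings

The theorem cannot hold for all $(g,d)$ when no fiber is marked. In genus $23$, the $12$-gonal divisor has class proportional to that of a Brill–Noether divisor with different support [EH4], so it is not rigid. Our method does not decide which unmarked gonality loci are rigid, since it depends on Abel–Jacobi maps defined by the markings.

Several marked cases are also outside the theorem. One is a single ramified fiber. Another is $\ell=2g+2d-2$, where the proof of Lemma 2.4 has no unmarked branch point to use. In degree two, a pair of Weierstrass points gives the imprimitive vector $(2,-2)$, to which Theorem 2.3 does not apply. For $d\ge g+2$, we treat any two fibers and any number of unramified fibers, but not three or more fibers some of which are ramified. The obstacle there is that the discriminant in $\mathbb P(V)$ is not invariant under holonomy.

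Finally, our arguments examine the individual components of an effective cycle. They do not establish extremality in the closure of the effective cone.

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of algebraic curves I*, Springer, 1985.

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of algebraic curves II*, Springer, 2011.

[BK] V. Balaji, J. Kollár, *Holonomy groups of stable vector bundles*, Publ. RIMS 44 (2008); arXiv:math/0601120.

[BKLV] F. Bastianelli, A. Kouvidakis, A. F. Lopez, F. Viviani, *Effective cycles on the symmetric product of a curve, II: the Abel–Jacobi faces*, arXiv:1711.07725.

[Bla] V. Blankers, *Hyperelliptic classes are rigid and extremal in genus two*, Épijournal Géom. Algébrique 4 (2020), Art. 2.

[CC1] D. Chen, I. Coskun, *Extremal effective divisors on $\overline{\mathcal M}_{1,n}$*, Math. Ann. 359 (2014).

[CC2] D. Chen, I. Coskun, *Extremal higher codimension cycles on moduli spaces of curves*, Proc. London Math. Soc. 111 (2015).

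[CT] D. Chen, N. Tarasca, *Extremality of loci of hyperelliptic curves with marked Weierstrass points*, Algebra Number Theory 10 (2016).

[Cho] D. Choi, *Extremal effective cycles and nef line bundles on $\overline{\mathrm M}_{g,n}$*, arXiv:2606.25576.

[DM] C. Deninger, J. Murre, *Motivic decomposition of abelian schemes and the Fourier transform*, J. reine angew. Math. 422 (1991).

[DGH] V. Dimitrov, Z. Gao, P. Habegger, *Uniformity in Mordell–Lang for curves*, Ann. of Math. 194 (2021).

[EL] L. Ein, R. Lazarsfeld, *Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves*, in Complex projective geometry, Cambridge Univ. Press, 1992.

[EH1] D. Eisenbud, J. Harris, *Divisors on general curves and cuspidal rational curves*, Invent. Math. 74 (1983).

[EH2] D. Eisenbud, J. Harris, *Limit linear series: basic theory*, Invent. Math. 85 (1986).

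[EH3] D. Eisenbud, J. Harris, *Irreducibility and monodromy of some families of linear series*, Ann. Sci. École Norm. Sup. 20 (1987).

[EH4] D. Eisenbud, J. Harris, *The Kodaira dimension of the moduli space of curves of genus $\ge23$*, Invent. Math. 90 (1987).

[Fab] C. Faber, *A conjectural description of the tautological ring of the moduli space of curves*, in Moduli of curves and abelian varieties, Vieweg, 1999.

[FV] G. Farkas, A. Verra, *The classification of universal Jacobians over the moduli space of curves*, Comment. Math. Helv. 88 (2013).

[Hai] R. Hain, *Normal functions and the geometry of moduli spaces of curves*, in Handbook of moduli I, 2013; arXiv:1102.4031.

[Kat] N. Katz, *Larsen's alternative, moments, and the monodromy of Lefschetz pencils*, in Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.

[Kol] J. Kollár, *Subadditivity of the Kodaira dimension: fibers of general type*, Adv. Stud. Pure Math. 10 (1987).

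[Laz] R. Lazarsfeld, *Positivity in algebraic geometry II*, Springer, 2004.

[Muk] S. Mukai, *Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves*, Nagoya Math. J. 81 (1981).

[Mul1] S. Mullane, *On the effective cone of higher codimension cycles in $\overline{\mathcal M}_{g,n}$*, arXiv:1710.09044.

[Mul2] S. Mullane, *$k$-differentials on curves and rigid cycles in moduli space*, arXiv:1905.03241.

[Waj] B. Wajnryb, *Orbits of Hurwitz action for coverings of a sphere with two special fibers*, Indag. Math. 7 (1996).
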